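\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newcommand{\EE}{\mathbb E}
\newcommand{\NN}{\mathbb N}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\diff}{{\rm d}}
\newcommand{\e}{{\rm e}}
\newcommand{\ii}{{\rm i}}
\newcommand{\lv}{\underline{v}}
\newcommand{\uv}{\bar{v}}
\newcommand{\la}{\underline{\alpha}}
\newcommand{\ua}{\bar{\alpha}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\title{On the limit points of the variance\\ of the number of occupied boxes}
\author{Claude}
\date{Autonomous unpublished manuscript}

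\begin{document}
\maketitle

\begin{abstract}
Let $V_n$ be the variance of the number of boxes occupied by $n$ balls in the infinite urn scheme. Bogachev, Gnedin and Yakubovich found all frequencies for which $V_n$ has a finite limit, and showed that this limit is an integer. We determine all possible sets of limit points of $V_n$. An interval occurs as such a set if and only if it contains the interval produced by some geometric distribution (degenerate ratios included). We also find all frequencies that realize a minimal interval. If that interval is a point, this is the theorem of Bogachev, Gnedin and Yakubovich; otherwise the ratio of consecutive frequencies must converge. As a consequence we obtain the exact lower bound on the oscillation of $V_n$ for each logarithmic growth rate of the mean. The proofs use poissonization and the variation diminishing property of the Gumbel density.
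\end{abstract}

\section{Introduction}\label{sec1}

How many different values appear in a large sample from a discrete distribution? This question arises in species sampling, in the analysis of algorithms and in the theory of random partitions. Its standard setting is the \emph{infinite urn scheme}, whose systematic study began with Karlin \cite{Karlin}; see \cite{GHP} for a survey. Balls fall independently into boxes $1,2,\dots$, and box $j$ is chosen with probability $p_j$, where
\[
p_1\ge p_2\ge\dots>0,\qquad \sum_{j\ge1}p_j=1 .
\]
Write $K_n$ for the number of non-empty boxes after $n$ throws, and put $\Phi_n:=\EE(K_n)$, $V_n:=\Var(K_n)$.

When $V_n\to\infty$, the variable $K_n$ obeys the central limit theorem \cite{Karlin,Dutko,HJ}. When $V_n$ stays bounded, it usually oscillates. The exceptions were identified by Bogachev, Gnedin and Yakubovich \cite[Theorem~1.1]{BGY}: the sequence $V_n$ has a finite limit if and only if
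\begin{equation}\label{eq:lag}
\lim_{j\to\infty}\frac{p_{j+k}}{p_j}=\frac12
\end{equation}
for some $k\in\NN=\{1,2,\dots\}$, and then the limit is $k$. So $V_n$ cannot converge to $1/2$, say. This leaves open how close to $1/2$ it can stay, and which frequencies keep it closest. We answer these questions exactly, at every level.

\subsection{Main results: the limit points of the variance}\label{sec1.1}

Set
\[
\lv:=\liminf_{n\to\infty}V_n,\quad \uv:=\limsup_{n\to\infty}V_n,\qquad
\la:=\liminf_{n\to\infty}\frac{\Phi_n}{\log_2 n},\quad
\ua:=\limsup_{n\to\infty}\frac{\Phi_n}{\log_2 n}.
\]
The limit points of $(V_n)$ fill the interval $[\lv,\uv]\subset[0,\infty]$ (see Section~\ref{sec2.1}). For $0<v<\infty$ define the periodic function
\begin{equation}\label{eq:G}
G_v(u):=\sum_{j\in\ZZ}\bigl(\exp(-2^{u-j/v})-\exp(-2^{u+1-j/v})\bigr),
\end{equation}
and let
\[
m(v):=\min G_v,\qquad M(v):=\max G_v,\qquad I(v):=[m(v),M(v)].
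\]
For geometric frequencies with ratio $2^{-1/v}$ one has $\la=\ua=v$ and $[\lv,\uv]=I(v)$. We complete the definition by $m(0):=0$, $M(0):=1/4$ and $m(\infty)=M(\infty):=\infty$. Then $m$ and $M$ are continuous and strictly increasing on $[0,\infty]$. For finite $v$, the interval $I(v)$ is a single point exactly when $v\in\NN$, and that point is $v$ (Lemma~\ref{lm:mM}).

\begin{theorem}\label{th:range}
For arbitrary frequencies,
\begin{equation}\label{eq:main}
\lv\le m(\la),\qquad \uv\ge M(\ua).
\end{equation}
Given $0\le a\le b\le\infty$, there exist frequencies with $\lv=a$ and $\uv=b$ if and only if
\begin{equation}\label{eq:ab}
b\ge M\bigl(m^{-1}(a)\bigr),
\end{equation}
that is, if and only if $[a,b]$ contains one of the intervals $I(v)$.
\end{theorem}

Thus the $I(v)$ are the minimal sets of limit points. The second theorem tells when they are attained.

\begin{theorem}\label{th:rigid}
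For $0\le v<\infty$ the following are equivalent:
\begin{enumerate}
\item[\rm(i)] $[\lv,\uv]\subset I(v)$;
\item[\rm(ii)] $[\lv,\uv]=I(v)$;
\item[\rm(iii)] either $v\in\NN$ and \eqref{eq:lag} holds with $k=v$, or $v\notin\NN$ and
\begin{equation}\label{eq:RT}
\lim_{j\to\infty}\frac{p_{j+1}}{p_j}=2^{-1/v}\qquad(\text{with }2^{-1/0}:=0).
\end{equation}
\end{enumerate}
\end{theorem}

The theorem of \cite{BGY} is the case $a=b<\infty$. Indeed, \eqref{eq:ab} then forces $m(v)=M(v)$ for $v=m^{-1}(a)$, so $a=v\in\NN$, and Theorem~\ref{th:rigid} gives \eqref{eq:lag}. Note the difference between the two cases in (iii). At an integer level $k$, any $k$ geometric sequences of ratio $1/2$ may be merged. At all other levels no such freedom exists, and the two numbers $\lv,\uv$ determine the limit of $p_{j+1}/p_j$.

\subsection{Geometric frequencies and earlier work}\label{sec1.2}

The periodic fluctuations of $V_n$ for geometric frequencies are well known; a precise expansion is given by Archibald, Knopfmacher and Prodinger \cite{AKP}. Theorem~\ref{th:range} turns their size into a lower bound for all frequencies.

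\begin{corollary}\label{cor:osc}
Let $(V_n)$ be bounded, let $v>0$ belong to $[\la,\ua]$, and put $\kappa:=2\pi/\log2$. Then
\[
\uv-\lv\ \ge\ M(v)-m(v)\ \ge\ |\sin\pi v|\,\Bigl(\frac{\pi\kappa v}{\sinh\pi\kappa v}\Bigr)^{1/2}.
\]
The first inequality is an equality for geometric frequencies. As $v\to\infty$ through non-integers,
\[
M(v)-m(v)\sim 8\sqrt{v/\log 2}\;|\sin\pi v|\;\e^{-\pi^2v/\log2}.
\]
\end{corollary}

\begin{example}
The series \eqref{eq:Q} below gives $I(1/2)\approx[0.49725,\,0.50275]$. Hence no frequencies keep $V_n$ in $[0.498,\,0.502]$ for all large $n$. All limit points of $V_n$ lie in $I(1/2)$ if and only if $p_{j+1}/p_j\to1/4$.
\end{example}

Besides the criterion \eqref{eq:lag}, the paper \cite{BGY} characterizes bounded variance and proves the estimates $\uv\ge\e^{-1}-\e^{-2}$ and $\ua\le(2\log2)\,\uv$. Both are superseded by the sharp bound $\uv\ge M(\ua)$. Later work has dealt with small counts, distributional approximation and concentration \cite{GHP,BG,Barbour,BBO}. We know of no earlier description of the possible pairs $(\lv,\uv)$ with $\lv<\uv$.

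Our main tool comes from approximation theory. Convolution with the Gumbel density does not increase the number of sign changes of a periodic function; this is an instance of the theory of Mairhuber, Schoenberg and Williamson \cite{MSW}. For kernels with this property, equally spaced knots solve many extremal problems for splines and quadrature formulas. See Zhensykbaev \cite{Zh}, Pinkus \cite{Pinkus} and Babenko \cite{Bab83,Bab84,Bab87}. Proposition~\ref{pr:periodic} below is a result of this kind, and its method (Lagrange multipliers, zero counting, comparison with a translate) is taken from that literature. We prove it in full because we need it for step functions with arbitrary integer values. Lemma~\ref{lm:two} adapts Kolmogorov's comparison argument; compare \cite{FL}. For related polarization problems, in which the extremes of a sum of translates of a kernel are optimized over periodic point sets, see \cite{HKS,FS}. Theorem~\ref{th:rigid} requires more than uniqueness among periodic sets, because even a single local irregularity of an infinite set has to be excluded.

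\subsection{Averages and convergence to infinity}\label{sec1.3}

Geometric frequencies minimize not only the range of $V_n$, but every convex measure of its spread. For a convex function $\phi:\RR\to\RR$ put
\[
\Psi_\phi(v):=v\int_0^{1/v}\phi(G_v(u))\,\diff u\quad(0<v<\infty),\qquad \Psi_\phi(0):=\phi(0).
\]

\begin{theorem}\label{th:convex}
If $\Phi_n/\log_2n\to v\in(0,\infty)$, then for every convex $\phi$
\[
\liminf_{n\to\infty}\frac1{\log n}\sum_{i=1}^n\frac{\phi(V_i)}{i}\ \ge\ \Psi_\phi(v).
\]
For geometric frequencies with ratio $2^{-1/v}$ the averages converge to $\Psi_\phi(v)$.
\end{theorem}

The value $v=\infty$ is excluded from Theorem~\ref{th:rigid}, and there is no rigidity in that case. For completeness we add an elementary criterion. It replaces the condition $\tau_j/p_j\to\infty$, shown in \cite{BGY} to be sufficient but not necessary.

\begin{proposition}\label{pr:infty}
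Let $\tau_j:=\sum_{i>j}p_i$. Then $V_n\to\infty$ if and only if, for every $c>0$,
\begin{equation}\label{eq:infty}
\lim_{j\to\infty}\sum_{i\le j}\exp(-cp_i/\tau_j)=\infty .
\end{equation}
\end{proposition}

\subsection{Outline}
Section~\ref{sec2} writes the variance as a convolution on the logarithmic scale and treats the geometric case. Section~\ref{sec3} solves an extremal problem for periodic step functions. From it we deduce Theorems \ref{th:range} and \ref{th:convex} and Corollary~\ref{cor:osc} in Section~\ref{sec4}. Theorem~\ref{th:rigid} and Proposition~\ref{pr:infty} are proved in Section~\ref{sec5}.

\section{Poissonization and basic formulas}\label{sec2}

\subsection{Depoissonization}\label{sec2.1}

If the number of balls is Poisson with mean $t$, then the number of occupied boxes has mean and variance
\[
\Phi(t)=\sum_j(1-\e^{-tp_j}),\qquad V(t)=\sum_j(\e^{-tp_j}-\e^{-2tp_j})=\Phi(2t)-\Phi(t).
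\]
Estimates like the following are standard \cite{BGY,GHP,HJ}. We need one that holds without a growth assumption.

\begin{lemma}\label{lm:depois}
As $n\to\infty$, uniformly in $t\in[n,n+1]$,
\[
\Phi_n=\Phi(t)+o(1),\qquad V_n=V(t)\,(1+o(1))+o(1).
\]
\end{lemma}

\begin{proof}
By dominated convergence $\Phi'(t)\to0$ and $V'(t)\to0$, so we may take $t=n$. We have $0\le \e^{-np}-(1-p)^n\le np^2\e^{-np}$, and $\sum_jnp_j^2\e^{-np_j}\to0$, again by dominated convergence. This proves the first claim. Next, $V_n=\Phi_{2n}-\Phi_n-R_n$, where
\[
0\le R_n:=\sum_{i\ne j}\bigl((1-p_i)^n(1-p_j)^n-(1-p_i-p_j)^n\bigr)\le \e^2n\Bigl(\sum_jp_j\e^{-np_j}\Bigr)^2 .
\]
For fixed $J$, the Cauchy--Schwarz inequality and the bound $x\e^{-2x}\le\e^{-x}-\e^{-2x}$ give
\[
n\Bigl(\sum_{j>J}p_j\e^{-np_j}\Bigr)^2\le V(n)\sum_{j>J}p_j ,
\]
while the terms with $j\le J$ are exponentially small. Hence $R_n=o(V(n))+o(1)$.
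\end{proof}

Consequently $\lv,\uv,\la,\ua$ may be computed from $V(t)$ and $\Phi(t)$. Since $V(t)$ is continuous, the limit points of $V_n$ form the interval $[\lv,\uv]$.

\subsection{The logarithmic scale}\label{sec2.2}

Put $x_j:=\log_2(1/p_j)>0$ and
\[
f(u):=\exp(-2^u)-\exp(-2^{u+1}),\qquad g(u):=(\log 2)\,2^u\exp(-2^u).
\]
Then $g$ is the density of $\log_2\xi$ for a standard exponential variable $\xi$, and $f(u)=\int_u^{u+1}g$. We have $0<f(u)\le2^{-|u|}$. The function $f$ increases strictly up to its maximum $1/4$, attained at $u^*:=\log_2\log2$, and then decreases strictly.

A \emph{configuration} is a locally finite multiset $X\subset\RR$. With it we associate the functions
\begin{equation}\label{eq:NW}
N(y):=\#\bigl(X\cap(y,y+1]\bigr),\qquad W(u):=\sum_{x\in X}f(u-x)=(g*N)(u).
\end{equation}
For $X=\{x_j\}$ we have $W(u)=V(2^u)$, and \eqref{eq:NW} is the integral representation of the variance used in \cite{Karlin,BGY}, in other coordinates. The step function $N$ is right-continuous, and its jump at $y$ is the multiplicity of $y+1$ in $X$ minus that of $y$. Also
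\begin{equation}\label{eq:NleW}
W(y)\ge N(y)\min_{[-1,0]}f ,
\end{equation}
so $N$ is bounded whenever $W$ is.

For a bounded measurable function $h$,
\begin{equation}\label{eq:Laplace}
(g*h)(u)=t\int_0^\infty\e^{-tx}\,h(-\log_2x)\,\diff x,\qquad t=2^u .
\end{equation}
Thus $g*h$ is real analytic, and it vanishes identically only if $h=0$ almost everywhere.

Convergence of configurations means vague convergence of their counting measures. The configurations satisfying $N\le B$, for a fixed $B$, form a sequentially compact set. On this set, convergence implies locally uniform convergence of $W$ and almost everywhere convergence of $N$.

\subsection{The geometric case}\label{sec2.3}

For $\rho>0$ and $w>0$ define
\[
P_{\rho,w}(y):=\lfloor\rho y+w\rfloor-\lfloor\rho y\rfloor .
\]
This function has period $1/\rho$ and mean $w$. It is constant if $w$ is an integer. If $k<w<k+1$ with $k\in\ZZ$, it equals $k+1$ on intervals of length $(w-k)/\rho$ and $k$ on intervals of length $(k+1-w)/\rho$. For any function with the two values $k$ and $k+1$, we call the maximal intervals of these two kinds \emph{pulses} and \emph{gaps}, respectively.

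Let $m(\rho,w)$ and $M(\rho,w)$ be the minimum and maximum of $g*P_{\rho,w}$. The lattice $X=v^{-1}\ZZ$ has $N=P_{v,v}$ and $W=G_v$, so
\[
m(v)=m(v,v),\qquad M(v)=M(v,v).
\]
From the Fourier series of the fractional part and $\EE(\xi^z)=\Gamma(1+z)$ we obtain
\begin{equation}\label{eq:Q}
Q(\rho,w,y):=(g*P_{\rho,w})(y/\rho)=w+\sum_{l\ne0}\frac{\e^{2\pi\ii lw}-1}{2\pi\ii l}\,\Gamma(1-\ii\kappa l\rho)\,\e^{2\pi\ii ly}.
\end{equation}
Since $|\Gamma(1+\ii s)|^2=\pi s/\sinh\pi s$, the function $Q$ is smooth in all three variables. It is non-constant in $y$ unless $w$ is an integer.

\begin{lemma}\label{lm:mM}
The functions $m$ and $M$ are continuous and strictly increasing on $[0,\infty]$. If $v\in\NN$, then $I(v)=\{v\}$. If $k<v<k+1$ for an integer $k\ge0$, then $k<m(v)<v<M(v)<k+1$.
\end{lemma}

\begin{proof}
The last two claims follow from $G_v=g*P_{v,v}$ and $g>0$. In particular, $m(v)\to\infty$ as $v\to\infty$. Further, $m(v)$ and $M(v)$ are the extremes over $0\le\theta\le1$ of
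\begin{equation}\label{eq:theta}
G_v(u^*+\theta/v)=\sum_{j\in\ZZ}f\bigl(u^*+(\theta-j)/v\bigr).
\end{equation}
This sum is jointly continuous, and it is strictly increasing in $v$ because $f$ is unimodal. As $v\downarrow0$, its minimum tends to $0$ and its maximum to $f(u^*)=1/4$.
\end{proof}

\begin{lemma}\label{lm:spacing}
Let $X=\{x_j\}_{j\in\ZZ}$ be a configuration listed in non-decreasing order, and let $0<v<\infty$.
\begin{enumerate}
\item[\rm(i)] If $x_{j+1}-x_j\ge1/v$ for all $j$, then $W\le M(v)$.
\item[\rm(ii)] If $x_{j+1}-x_j\le1/v$ for all $j$, then $W\ge m(v)$. If in addition one of these spacings is less than $1/v$, then $\sup W>M(v)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $u=u^*+(1-\theta)x_i+\theta x_{i+1}$ with $0\le\theta\le1$. The numbers $u-u^*-x_{i+j}$ and $(\theta-j)/v$ lie on the same side of $0$. The first has the larger modulus in case (i) and the smaller one in case (ii). Now compare $W(u)$ with \eqref{eq:theta} term by term. For the last claim, take $i$ with $x_{i+1}-x_i<1/v$, and take $\theta$ maximizing \eqref{eq:theta}. The comparison is then strict for $j=0$ or for $j=1$.
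\end{proof}

\begin{corollary}\label{cor:ratio}
Let $0\le v_1\le v_2\le\infty$. If all limit points of $p_{j+1}/p_j$ lie in $[2^{-1/v_1},2^{-1/v_2}]$, then $m(v_1)\le\lv\le\uv\le M(v_2)$.
\end{corollary}

\begin{proof}
Removing finitely many points from $\{x_j\}$, or adding an arithmetic progression tending to $-\infty$, changes $W(u)$ by $o(1)$ as $u\to\infty$. So Lemma~\ref{lm:spacing} gives $\lv\ge m(v)$ for $0<v<v_1$, and $\uv\le M(v)$ for $v_2<v<\infty$. It remains to use the continuity of $m$ and $M$.
\end{proof}

As a statement about $V(t)$, the corollary does not use the normalization $\sum p_j=1$.

\section{The periodic problem}\label{sec3}

In this section all functions are $T$-periodic, and $\langle h\rangle:=T^{-1}\int_0^Th$.

\subsection{Counting sign changes}

For a bounded piecewise continuous function $h$, let $S(h)$ be the number of its cyclic sign changes. That is, $S(h)$ is the supremum of the even numbers $2r$ for which $h$ takes non-zero values of alternating sign at some continuity points $y_1<\dots<y_{2r}<y_1+T$. For a real analytic $F\not\equiv0$, let $Z(F)$ be the number of zeros per period, counted with multiplicity. Then $S(F)\le Z(F)$, with equality exactly when all zeros are simple.

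The next lemma is a form of the classical variation diminishing property \cite{MSW}. We include a proof that accounts for multiplicities.

\begin{lemma}\label{lm:cvd}
If $h$ is not almost everywhere zero, then $Z(g*h)\le S(h)$. The same holds with $\check g(u):=g(-u)$ in place of $g$.
\end{lemma}

\begin{proof}
Let $g_r$ be the density of $\log_2$ of a gamma variable with shape parameter $r+1$, so that $g_0=g$. Put $a_r:=r\log2$ and $e_r(u):=a_r\e^{a_ru}{\bf1}\{u<0\}$. The recursion for the gamma function gives $g_{r-1}=e_r*g_r$. If $F=e_r*h$, then
\begin{equation}\label{eq:rolle}
(\e^{-a_ru}F(u))'=-a_r\e^{-a_ru}h(u)
\end{equation}
at continuity points of $h$, and hence $S(F)\le S(h)$.

Fix $r$ and put $F_r:=g_r*h$. For $s>r$ we have $F_r=g_s*h_s$, where $h_s:=e_{r+1}*\dots*e_s*h$ and $S(h_s)\le S(h)$. The functions $h_s$ are bounded and Lipschitz uniformly in $s$, and $g_s(\cdot+\log_2s)$ converges weakly to the unit mass at $0$. Thus $F_r$ is a uniform limit of translates of the $h_s$, and so $S(F_r)\le S(h)$.

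Like $F_0$, each $F_r$ is analytic and not identically zero. Let $Z_l$ count zeros with multiplicities truncated at $l$, and apply \eqref{eq:rolle} to $F_{r-1}=e_r*F_r$. A zero of $F_{r-1}$ of order $\mu$ is a zero of $F_r$ of order $\mu-1$. Moreover, $F_r$ changes sign strictly between any two consecutive zeros of $F_{r-1}$. Therefore $Z_l(F_{r-1})\le Z_{l-1}(F_r)$ for $l\ge2$, and $Z_1(F_{r-1})\le S(F_r)$. It follows that $Z_r(F_0)\le S(F_r)\le S(h)$ for every $r$. The claim for $\check g$ follows by reflection.
\end{proof}

\subsection{An extremal property of equally spaced pulses}

In the next proposition $N$ need not come from a configuration, and it may take negative values. Only its crossings of one level are counted.

\begin{proposition}\label{pr:periodic}
Let $k\ge0$ and $n\ge1$ be integers. Let $N$ be an integer-valued periodic step function with $\langle N\rangle=w\in(k,k+1)$ and $S(N-k-\frac12)\le2n$. Then, for every convex $\phi$,
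\begin{equation}\label{eq:convex}
\langle\phi(g*N)\rangle\ge\langle\phi(g*P_{n/T,w})\rangle .
\end{equation}
In particular, $\min(g*N)\le m(n/T,w)$ and $\max(g*N)\ge M(n/T,w)$.
\end{proposition}

\begin{proof}
The last claim is \eqref{eq:convex} with $\phi$ equal to the distance from the range of $g*N$. To prove \eqref{eq:convex}, we may assume by approximation that $\phi$ is smooth, $\phi''>0$ and $\phi'(\RR)=\RR$.

Choose $B\ge2n$ not less than the total variation of $N$ over a period. Consider all functions that satisfy the hypotheses and have variation at most $B$. By Helly's theorem they form a compact set in $L^1$, so the functional $J(N):=\int_0^T\phi(g*N)$ attains its minimum on them. From now on $N$ denotes a minimizer. We shall show that it is a translate of $P_{n/T,w}$.

Put $W:=g*N$ and $H:=\check g*\phi'(W)$. For a bounded periodic perturbation $\delta$,
\begin{equation}\label{eq:var}
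J(N+\delta)-J(N)=\int_0^TH\delta+O\bigl(\|g*\delta\|_\infty^2\bigr).
\end{equation}

\emph{Step 1: the sign of $H$.} Since $w\notin\ZZ$, the function $N$ has $r\ge2$ jump points per period. Take two of them, with signed jump sizes $s_1,s_2$, and move them by $\varepsilon/s_1$ and $-\varepsilon/s_2$. For small $\varepsilon$ of either sign this preserves all constraints. By \eqref{eq:var}, $H$ has the same value at the two points. Write the common value of $H$ at all jump points as $\lambda=\phi'(c)$. Two applications of Lemma~\ref{lm:cvd} give
\[
r\le Z(H-\lambda)\le S\bigl(\phi'(W)-\phi'(c)\bigr)=S(W-c)\le S(N-c)\le r .
\]
Hence $N-c$ changes sign at every jump point, and $H-\lambda$ has simple zeros at these points and no other zeros. So $(H-\lambda)(N-c)$ has a constant sign away from the jump points. This sign is positive, because
\[
\int_0^T(H-\lambda)(N-c)=\int_0^T\bigl(\phi'(W)-\phi'(c)\bigr)(W-c)>0 .
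\]
In particular, $H'>0$ at upward jumps and $H'<0$ at downward jumps.

\emph{Step 2: $N$ has two values and $n$ pulses.} Suppose that $N$ has an upward jump of size at least $2$ at $y$. Let $\delta$ be the periodic extension of ${\bf1}_{[y-\varepsilon,y)}-{\bf1}_{[y,y+\varepsilon)}$. Adding $\delta$ replaces the jump by a monotone staircase, so the constraints are preserved. Since $\|g*\delta\|_\infty=O(\varepsilon^2)$, the change in $J$ is $-H'(y)\varepsilon^2+O(\varepsilon^3)<0$, a contradiction. Large downward jumps are excluded by using $-\delta$.

Thus all jumps have size $1$, and all of them cross the level $c$. So $N$ takes two consecutive values, which must be $k$ and $k+1$, and $r\le2n$. If $r<2n$, insert a pulse of length $\varepsilon$ at an interior point $y$ of a gap, and restore the mean by moving an old jump. This is admissible, and it changes $J$ by $\varepsilon(H(y)-\lambda)+O(\varepsilon^2)<0$. Hence $r=2n$.

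\emph{Step 3: the pulses are equal and equally spaced.} Let $\tau_0$ be the least period of $N$, and let a subscript $\tau$ denote translation by $\tau\in(0,\tau_0)$. By Step 1, at continuity points where $N_\tau-N\ne0$, the difference $H_\tau-H$ has the same strict sign as $N_\tau-N$. Together with Lemma~\ref{lm:cvd}, this yields
\[
Z(H_\tau-H)\le S(W_\tau-W)\le S(N_\tau-N)\le S(H_\tau-H).
\]
So equality holds throughout, and all zeros of $H_\tau-H$ are simple. Their number is therefore locally constant in $\tau$. For small $\tau$ we have $S(N_\tau-N)=2n$, and hence this holds for all $\tau\in(0,\tau_0)$.

Suppose that $N$ has more than one pulse per least period. Aligning the left ends of two such pulses, we find $\tau\in(0,\tau_0)$ for which some pulse of $N_\tau$ covers a pulse of $N$. The function $N_\tau-N$ is non-negative on the gaps of $N$, non-positive on its pulses, and zero on one of these pulses. Thus $S(N_\tau-N)\le2n-2$, a contradiction. So $\tau_0=T/n$, and $N$ is a translate of $P_{n/T,w}$.
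\end{proof}

\begin{corollary}\label{cor:periodic}
If $X$ is a $T$-periodic configuration with $n\ge1$ points per period, then $\langle\phi(W)\rangle\ge\Psi_\phi(n/T)$ for every convex $\phi$.
\end{corollary}

\begin{proof}
Here $\langle N\rangle=n/T$, and $N$ has at most $n$ upward jumps per period. Use Proposition~\ref{pr:periodic} if $n/T\notin\NN$, and Jensen's inequality otherwise.
\end{proof}

\subsection{Dependence on the density of pulses}

Rarer pulses produce a larger oscillation. We need this with a linear rate.

\begin{lemma}\label{lm:rho}
Let $\mathcal K$ be a compact rectangle in $(0,\infty)\times(k,k+1)$. The functions $m(\rho,w)$ and $M(\rho,w)$ are Lipschitz on $\mathcal K$. There is $c>0$ such that, whenever $(\rho,w),(\rho',w)\in\mathcal K$ and $\rho\le\rho'$,
\[
M(\rho,w)\ge M(\rho',w)+c\,(\rho'-\rho),\qquad m(\rho,w)\le m(\rho',w)-c\,(\rho'-\rho).
\]
\end{lemma}

\begin{proof}
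The Lipschitz property follows from the smoothness of $Q$. Let $\gamma$ be Euler's constant. Integrating by parts in the formula $\Gamma'(1+z)/\Gamma(1+z)=-\gamma+\int_0^\infty(1-\e^{-zs})(\e^s-1)^{-1}\diff s$, we get for imaginary $z$
\[
z\,\frac{\Gamma'(1+z)}{\Gamma(1+z)}=-\gamma z+\int_0^\infty(\e^{-zs}-1+zs)\,\frac{\e^s\,\diff s}{(\e^s-1)^2}.
\]
(This identity expresses the self-decomposability of the Gumbel law.) Apply it to each term of \eqref{eq:Q}, with $z=-\ii\kappa l\rho$. At any point where $\partial_yQ=0$, the terms linear in $z$ sum to zero, and we obtain
\[
\rho\,\partial_\rho Q(\rho,w,y)=\int_0^\infty\Bigl[Q\Bigl(\rho,w,y+\frac{\rho s}{\log2}\Bigr)-Q(\rho,w,y)\Bigr]\frac{\e^s\,\diff s}{(\e^s-1)^2}.
\]
Since $Q$ is not constant in $y$, this is negative at each global maximum in $y$ and positive at each global minimum. By compactness, there is $c>0$ such that $\partial_\rho Q\le-c$ at all such maxima and $\partial_\rho Q\ge c$ at all such minima, for $(\rho,w)\in\mathcal K$. Wherever $\partial_\rho M(\rho,w)$ exists, it equals $\partial_\rho Q$ at a maximum point, and likewise for $m$. Integration in $\rho$ completes the proof.
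\end{proof}

\section{The limit points of the variance}\label{sec4}

We return to the frequencies $(p_j)$, so that $W(u)=V(2^u)$.

\subsection{Reduction to the periodic problem}

\begin{lemma}\label{lm:window}
Let $T\to\infty$ along a sequence on which $\Phi(2^T)/T\to v\in[0,\infty)$ and $W(T)=o(T)$. Then, along this sequence, for every convex Lipschitz function $\phi$,
\[
\liminf\frac1T\int_0^T\phi(W(u))\,\diff u\ge\Psi_\phi(v).
\]
\end{lemma}

\begin{proof}
Put $A(T):=\#\{j:x_j\le T\}$ and $E(T):=\sum_j2^{-|x_j-T|}$. For each $R>0$ there is a constant $C_R$ with $2^{-|s|}\le C_Rf(s)$ for $s\le R$. For $s>R$ we have $2^{-s}\le2^{1-R}(1-\exp(-2^s))$. Hence
\[
E(T)\le C_RW(T)+2^{1-R}\Phi(2^T),
\]
and so $E(T)=o(T)$. A termwise comparison gives $|\Phi(2^T)-A(T)|\le E(T)$. Thus $A(T)/T\to v$.

Extend the points $x_j\le T$ to a $T$-periodic configuration, and let $\widetilde W$ be its function \eqref{eq:NW}. Let $T\ge1$ and $0\le u\le T$, and recall that $f(s)\le2^{-|s|}$ and $\sum_j2^{-x_j}=1$. The deleted points contribute at most $2^{u-T}E(T)$ to $W(u)$. The points added on the right contribute at most $2^{1+u-T}$ to $\widetilde W(u)$, and those added on the left at most $2^{1-u}E(T)$. Therefore $\int_0^T|\widetilde W-W|=o(T)$, and Corollary~\ref{cor:periodic} gives
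\[
\frac1T\int_0^T\phi(W(u))\,\diff u\ge\Psi_\phi\bigl(A(T)/T\bigr)-o(1).
\]
Finally, $\Psi_\phi$ is continuous on $[0,\infty)$. At $0$ this holds because $G_v$ is positive with mean $v$.
\end{proof}

\subsection{Proof of Theorem \ref{th:range} and Corollary \ref{cor:osc}}

For the first inequality in \eqref{eq:main} we may assume $\la<\infty$. Take $T_0\to\infty$ with $\Phi(2^{T_0})/T_0\to\la$. Since $W(u)=\Phi(2^{u+1})-\Phi(2^u)$, the sum of $W(T_0-i)$ over $1\le i\le\sqrt{T_0}$ is at most $\Phi(2^{T_0})$. So one of the points $T=T_0-i$ satisfies $W(T)=O(\sqrt T)$. Moreover $\Phi(2^T)/T\to\la$, by the monotonicity of $\Phi$ and the definition of $\la$. For finite $a\le\lv$, apply Lemma~\ref{lm:window} with $\phi(x)=(a-x)_+$. As $\phi(W(u))\to0$, we get $\Psi_\phi(\la)=0$, which means that $a\le m(\la)$.

For the second inequality we may assume $\uv<\infty$. Then $W$ is bounded, and $\ua\le\uv$ by telescoping. If $\ua>0$, apply Lemma~\ref{lm:window} with $v=\ua$ and $\phi(x)=(x-\uv)_+$ to get $M(\ua)\le\uv$. If $\ua=0$, note that $W(x_j+u^*)\ge1/4=M(0)$ for every $j$.

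From \eqref{eq:main} we obtain $m^{-1}(\lv)\le\la\le\ua$, and hence $M(m^{-1}(\lv))\le\uv$. So \eqref{eq:ab} is necessary.

Conversely, let \eqref{eq:ab} hold. Then $a=m(v_1)$ and $b=M(v_2)$ with $v_1\le v_2$. If $v_1=\infty$, take $p_j$ proportional to $j^{-2}$ and use Corollary~\ref{cor:ratio}. Otherwise build $(x_j)$ from consecutive blocks. The $i$th block consists of $i^2$ equal spacings, of size $1/v_1$ for odd $i$ and $1/v_2$ for even $i$. Here $1/0$ is to be read as $i$, and $1/\infty$ as $1/i$. The length of the $i$th block is between $ci$ and $Ci^3$, for some constants $c,C>0$, and $N$ grows at most polynomially. Thus $\sum2^{-x_j}<\infty$, and a translation makes this sum equal to $1$.

Corollary~\ref{cor:ratio} gives $a\le\lv\le\uv\le b$. Let $s$ be the spacing in the $i$th block. Within distance $s$ of the middle of that block, $W$ differs from a translate of $G_{1/s}$ by $O(i^{C'}2^{-c'i})$, for some $c',C'>0$. So $W$ comes within $o(1)$ of both $m(1/s)$ and $M(1/s)$ there. It follows that $\lv=a$ and $\uv=b$. Theorem~\ref{th:range} is proved.

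\medskip
The first inequality of Corollary~\ref{cor:osc} follows from \eqref{eq:main} and Lemma~\ref{lm:mM}. By \eqref{eq:Q}, the $l$th Fourier coefficient of $G_v$ has modulus
\[
c_l=\frac{|\sin\pi lv|}{\pi l}\,|\Gamma(1+\ii\kappa lv)|\qquad(l\ge1).
\]
Subtracting the midpoint of $I(v)$ from $G_v$ shows that $c_1\le(M(v)-m(v))/\pi$, which is the second inequality. Since $|\sin\pi lv|\le l\,|\sin\pi v|$, we have $\sum_{l\ge2}c_l=o(c_1)$ as $v\to\infty$. Hence $M(v)-m(v)\sim4c_1$, which is the stated asymptotic formula. \qed

\subsection{Proof of Theorem \ref{th:convex}}

Replace $\phi$ by a convex Lipschitz minorant that agrees with it on $I(v)$. The hypothesis gives $\Phi(2^T)\sim vT$, hence $W(T)=o(T)$ and $\int_0^TW=O(T)$. By Lemma~\ref{lm:depois}, with $T=\log_2n$,
\[
\frac1{\log n}\sum_{i=1}^n\frac{\phi(V_i)}i=\frac1T\int_0^T\phi(W(u))\,\diff u+o(1),
\]
and Lemma~\ref{lm:window} applies. For geometric frequencies $W(u)=G_v(u+{\rm const})+o(1)$, so the averages converge to $\Psi_\phi(v)$ for any convex $\phi$. \qed

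\section{The extremal frequencies}\label{sec5}

The main part of Theorem~\ref{th:rigid} is the following statement about configurations on the whole line.

\begin{proposition}\label{pr:lattice}
Let $v>0$ be a non-integer. If a configuration $X$ satisfies $m(v)\le W(u)\le M(v)$ for all $u\in\RR$, then $X$ is a translate of $v^{-1}\ZZ$.
\end{proposition}

Fix such a $v$, put $k:=\lfloor v\rfloor$, and let $\mathcal C$ be the set of configurations satisfying the hypothesis. In Sections \ref{sec5.1} and \ref{sec5.2}, the constants $B,R,T_0,c,C$ are positive and depend only on $v$. By \eqref{eq:NleW}, $N\le B$ on $\mathcal C$. So $\mathcal C$ is compact and invariant under translations. Since $I(v)\subset(k,k+1)$ and $0\le N\le B$, there is $R$ with the following property:
\begin{equation}\label{eq:R}
\text{on every open interval of length $R$, $N$ takes a value $\le k$ and a value $\ge k+1$.}
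\end{equation}
Indeed, if $R$ is large and \eqref{eq:R} fails, then $g*N$ is outside $I(v)$ at the midpoint of the interval.

\subsection{The two-valued case}\label{sec5.1}

\begin{lemma}\label{lm:two}
If $X\in\mathcal C$ and $N$ takes only the values $k$ and $k+1$, then $X$ is a translate of $v^{-1}\ZZ$.
\end{lemma}

\begin{proof}
We claim that no pulse of $N$ is longer than $(v-k)/v$ and no gap is longer than $(k+1-v)/v$. Suppose that $N=k+1$ on a bounded interval $J$ of length greater than $(v-k)/v$. Choose $\rho<v$ so close to $v$ that some translate $P$ of $P_{\rho,v}$ has a pulse inside $J$. By Lemma~\ref{lm:rho},
\begin{equation}\label{eq:strict}
m(\rho,v)<m(v),\qquad M(v)<M(\rho,v).
\end{equation}

Let $T=n/\rho$ with $n$ a large integer. Take a function $\chi:\RR\to[0,1]$ that equals $1$ on $J$, vanishes outside $[-T/4,T/4]$, and has Lipschitz constant $O(1/T)$. Let $h$ be the $T$-periodic function equal to $v+\chi\cdot(N-v)$ on $[-T/2,T/2)$. Since $g$ decays exponentially,
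\[
(g*h)(u)=v+\chi(u)\,(W(u)-v)+O(1/T)\qquad(|u|\le T/2).
\]
The main term lies in $I(v)$. By \eqref{eq:strict}, for large $n$ the function $g*(h-P)$ is negative at the maxima of $g*P$ and positive at its minima. Hence $S(g*(h-P))\ge2n$.

On the other hand, $k\le h\le k+1$. So $h-P$ is non-negative on the gaps of $P$ and non-positive on its $n$ pulses, and it vanishes on one of these pulses. Thus $S(h-P)\le2n-2$, contrary to Lemma~\ref{lm:cvd}. The bound for gaps is proved in the same way, with the roles of pulses and gaps exchanged.

On an open interval containing no point of $X$, the function $N$ is non-decreasing. Such an interval is therefore covered by one gap and one pulse, and its length is at most
\[
\frac{k+1-v}{v}+\frac{v-k}{v}=\frac1v .
\]
So $X$ is unbounded in both directions, and all its spacings are at most $1/v$. Since $W\le M(v)$, Lemma~\ref{lm:spacing}(ii) shows that they all equal $1/v$.
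\end{proof}

\subsection{Excluding other values}\label{sec5.2}

For any configuration, define the \emph{defect} at $y$ by
\[
d(y):=(\text{multiplicity of $y+1$ in $X$})-{\bf1}\{N(y-)\le k<N(y)\}.
\]
This is a non-negative integer that depends only on $X\cap[y,y+1]$. It counts the points that are not needed to carry $N$ upwards across the level $k+\frac12$. If $d(y)=0$ and $N$ jumps upwards at $y$, then the jump is from $k$ to $k+1$. Hence, for $X\in\mathcal C$,
\begin{equation}\label{eq:nodefect}
d=0\ \text{ on }[y-R,y+R]\quad\Longrightarrow\quad N(y)\in\{k,k+1\}.
\end{equation}
Indeed, by \eqref{eq:R} we have $N\le k$ somewhere in $(y-R,y)$, and from there $N$ cannot climb above $k+1$. If $N(y)<k$, then $N$ has no upward jump in $(y,y+R)$, contrary to \eqref{eq:R}.

Let $X\in\mathcal C$ and $T:=b-a\ge1$. Let $\widetilde X$ be the $T$-periodic extension of $X\cap(a,b]$, with associated functions $\widetilde N$ and $\widetilde W$. Put $\ell(u):=\dist(u,\{a,b\})$. Since $X$ and $\widetilde X$ agree on $(a,b]$,
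\begin{equation}\label{eq:seam}
|\widetilde W(u)-W(u)|\le C\,2^{-\ell(u)}\qquad(a\le u\le b).
\end{equation}
We measure the error of periodization by
\[
\varepsilon(a,b):=\max_{a\le u\le b}2^{\ell(u)/2}\,|\widetilde W(u)-W(u)|\le C .
\]
The next lemma bounds the total defect by this error, however long the interval is.

\begin{lemma}\label{lm:defect}
If $X\in\mathcal C$ and $b-a\ge T_0$, then
\[
\sum_{a<y\le b-1}d(y)\le C\,\varepsilon(a,b).
\]
\end{lemma}

\begin{proof}
Write $\varepsilon=\varepsilon(a,b)$. Let $wT$ be the number of points of $\widetilde X$ per period, and define $\rho$ by $S(\widetilde N-k-\frac12)=2\rho T$. Then $\langle\widetilde N\rangle=w$, and $(w-\rho)T$ is the total defect of $\widetilde X$ over a period. The defects of $X$ and $\widetilde X$ agree on $(a,b-1]$. So it suffices to prove that
\begin{equation}\label{eq:goal}
w-\rho\le C\varepsilon/T .
\end{equation}

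Partition $[a,b)$ into half-open intervals $J_i$ with lengths between $R+1$ and $2R+2$. Since $\widetilde N=N$ on $[a,b-1]$, property \eqref{eq:R} shows that each $J_i$ contains an interval on which $\widetilde N\le k$ and an interval on which $\widetilde N\ge k+1$. In particular $c\le\rho\le w$. Put
\[
\eta_i:=\frac{\varepsilon\,\sup_{J_i}2^{-\ell/2}}{\min_{|s|\le2R+2}g(s)},\qquad \eta:=\sum_i\eta_i\le C\varepsilon .
\]

We now correct the error of periodization without changing the crossings of $k+\frac12$. In each $J_i$, subtract from $\widetilde N$ a non-negative integer-valued step function that has integral $\eta_i$ and is supported where $\widetilde N\le k$. A sufficiently tall and narrow rectangle will do. Extend the result periodically and call it $N^-$. For $u\in J_i$,
\[
(g*N^-)(u)\le\widetilde W(u)-\varepsilon\sup_{J_i}2^{-\ell/2}\le W(u)\le M(v).
\]
Similarly, adding rectangles of areas $\eta_i$ where $\widetilde N\ge k+1$ produces a function $N^+$ with $g*N^+\ge m(v)$. We have
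\[
\langle N^\pm\rangle=w\pm\eta/T,\qquad S(N^\pm-k-\tfrac12)=2\rho T .
\]

By \eqref{eq:seam}, $w=\langle\widetilde W\rangle$ is within $C/T$ of $I(v)$. So if $T_0$ is large, then $w$ and $w\pm\eta/T$ lie in a fixed compact subinterval of $(k,k+1)$. Proposition~\ref{pr:periodic}, applied to $N^-$ and $N^+$, gives
\[
M(\rho,w-\eta/T)\le M(v),\qquad m(\rho,w+\eta/T)\ge m(v).
\]
By Lemma~\ref{lm:rho} with $\rho'=w$, it follows that
\begin{align*}
M(w)+c\,(w-\rho)&\le M(\rho,w)\le M(v)+C\varepsilon/T,\\
m(w)-c\,(w-\rho)&\ge m(\rho,w)\ge m(v)-C\varepsilon/T .
\end{align*}
If $w\ge v$, then $M(w)\ge M(v)$, and the first line yields \eqref{eq:goal}. If $w\le v$, then $m(w)\le m(v)$, and the second line yields it.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pr:lattice}]
Let $X\in\mathcal C$. Since $\varepsilon(a,b)\le C$, Lemma~\ref{lm:defect} shows that the total defect of $X$ is finite. By \eqref{eq:nodefect}, $N\in\{k,k+1\}$ outside a bounded interval. Hence every subsequential limit of $X-t$, as $t\to\infty$ or $t\to-\infty$, satisfies the hypotheses of Lemma~\ref{lm:two} and is a translate of $v^{-1}\ZZ$.

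We can therefore choose $a_i\to-\infty$ and $b_i\to\infty$ such that both $X-a_i$ and $X-b_i$ converge to $\Lambda:=v^{-1}(\ZZ+\frac12)$. Let $\widetilde X_i$ be the periodic extension of $X\cap(a_i,b_i]$. As $0\notin\Lambda$, the configurations $\widetilde X_i-a_i=\widetilde X_i-b_i$ also converge to $\Lambda$. So $\widetilde W_i-W\to0$ uniformly within any fixed distance of $a_i$ and $b_i$. Together with \eqref{eq:seam}, this gives $\varepsilon(a_i,b_i)\to0$.

A second application of Lemma~\ref{lm:defect} now shows that $d\equiv0$. By \eqref{eq:nodefect}, $N$ takes only the values $k$ and $k+1$, and Lemma~\ref{lm:two} finishes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{th:rigid}}

Clearly (ii) implies (i). Under (i), Theorem~\ref{th:range} gives
\[
M(v)\ge\uv\ge M(m^{-1}(\lv))\ge M(v),
\]
and (ii) follows because $M$ is strictly increasing.

Assume (iii). If $v\notin\NN$, then (i) is Corollary~\ref{cor:ratio}. If $v=k\in\NN$, split $(p_j)$ according to $j$ modulo $k$, as in \cite{BGY}. By Corollary~\ref{cor:ratio}, each of the $k$ subsequences contributes $1+o(1)$ to $V(t)$. So (i) holds again.

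Assume (i). If $v=0$, the inequality
\[
W(x_j+u^*)\ge\tfrac14+f\bigl(u^*-(x_{j+1}-x_j)\bigr)
\]
forces $x_{j+1}-x_j\to\infty$, which is \eqref{eq:RT}.

Let $v>0$. By \eqref{eq:NleW}, $N$ is bounded. Any sequence of indices $j\to\infty$ has a subsequence along which
\[
x_{j+i}-x_j\to x_i^*\in[-\infty,\infty]\qquad\text{for every }i\in\ZZ .
\]
The finite $x_i^*$ form a configuration $X^*$, which is the limit of the translates of $\{x_l\}$ by $-x_j$. By (i), its function $W^*$ takes all its values in $I(v)$.

If $v\notin\NN$, then Proposition~\ref{pr:lattice} gives $x_1^*=1/v$. Since the sequence of indices was arbitrary, $x_{j+1}-x_j\to1/v$, which is \eqref{eq:RT}. If $v=k\in\NN$, then $g*(N^*-k)\equiv0$, and so $N^*\equiv k$ by \eqref{eq:Laplace}. Thus $X^*$ is $1$-periodic with $k$ points per period, and $x_k^*=1$. Hence $x_{j+k}-x_j\to1$, which is \eqref{eq:lag}. \qed

\subsection{Proof of Proposition \ref{pr:infty}}

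Put $\Phi_1(t):=\sum_itp_i\e^{-tp_i}$. A termwise comparison gives $\frac12\Phi_1(2t)\le V(t)\le\Phi_1(t)$, as noted in \cite{BGY}. So $V_n\to\infty$ if and only if $\Phi_1(t)\to\infty$. Since $x\e^{-x}\le\e^{-x/2}$,
\[
\Phi_1(2c/\tau_j)\le2c+\sum_{i\le j}\exp(-cp_i/\tau_j),
\]
which proves that \eqref{eq:infty} is necessary.

Conversely, fix $c>0$. For $t>c$ choose $j\ge1$ with $t\tau_j\le c<t\tau_{j-1}$; then $j\to\infty$ as $t\to\infty$. If $tp_j\le1$, the terms with $i\ge j$ give $\Phi_1(t)\ge t\tau_{j-1}/\e>c/\e$. If $tp_j>1$, the terms with $i\le j$ give $\Phi_1(t)\ge\sum_{i\le j}\exp(-cp_i/\tau_j)$. So \eqref{eq:infty} implies $\liminf_{t\to\infty}\Phi_1(t)\ge c/\e$ for every $c$. \qed

\end{document}
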